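\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\tb}{\bar\theta}
\newcommand{\tO}{\widetilde O}

\begin{document}
\title{The exact minimum number of monotone subsequences of a permutation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Myers conjectured in 2002 that the number of monotone subsequences of length $k+1$ in a permutation of length $n$ is smallest for $k$ increasing runs of nearly equal lengths, arranged in decreasing order. We prove this conjecture for every $n$, as soon as $k$ exceeds an absolute constant. For the same values of $k$ we also prove his conjectured description of all extremal permutations of length $n\ge k(2k-1)$. The main ingredient is a peeling process that covers a permutation by random increasing subsequences, and whose duration is controlled by a random walk along decreasing subsequences.
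\end{abstract}
\maketitle

\section{Introduction}

Let $S_n$ be the set of permutations of $[n]=\{1,\dots,n\}$. Given $\sigma\in S_n$, we write $m_k(\sigma)$ for the number of monotone subsequences of $\sigma$ of length $k+1$. The theorem of Erd\H{o}s and Szekeres~\cite{ES} says that $m_k(\sigma)>0$ whenever $n>k^2$. Our goal is to determine the minimum of $m_k(\sigma)$ over $S_n$, a problem posed by Albert, Atkinson and Holton (see~\cite{My}).

There is a natural candidate. Split $[n]$ into $k$ intervals whose lengths differ by at most one, and list the intervals from the highest to the lowest, each in increasing order. If $r$ is the remainder of $n$ modulo $k$, this permutation has
\[
M_k(n)=r\binom{\lceil n/k\rceil}{k+1}+(k-r)\binom{\lfloor n/k\rfloor}{k+1}
\]
monotone subsequences of length $k+1$. Myers~\cite{My} conjectured that no permutation has fewer.

We briefly describe earlier work. Myers settled the case $k=2$ through Goodman's formula. Balogh, Hu, Lidick\'y, Pikhurko, Udvari and Volec~\cite{Ba} used flag algebras to settle the case $k=3$ for large $n$. Bastos and Coregliano~\cite{BC} proved the asymptotic form of the conjecture for layered permutations. For large $k$, Samotij and Sudakov treated a short interval above the Erd\H{o}s--Szekeres threshold.

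\begin{theorem}[Samotij and Sudakov~\cite{SS}]\label{thm:SS}
There is a constant $c>0$ such that $m_k(\sigma)\ge M_k(n)$ whenever $k$ is sufficiently large, $n\le k^2+ck^{3/2}/\log k$ and $\sigma\in S_n$.
\end{theorem}

We remove the restriction on $n$.

\begin{theorem}[Main result]\label{thm:main}
There is an absolute constant $k_0$ such that, for every $k\ge k_0$, every $n$ and every $\sigma\in S_n$,
\[
m_k(\sigma)\ge M_k(n).
\]
If equality holds and $n\ge k(2k-1)$, then $\sigma$ is a union of $k$ increasing subsequences or a union of $k$ decreasing subsequences.
\end{theorem}

For $k>2$ and $n\ge k(2k-1)$, Myers~\cite{My} listed the permutations with $m_k(\sigma)=M_k(n)$ in which all monotone subsequences of length $k+1$ have the same direction. There are $2\binom kr C_k^{2k-2}$ of them, where $C_k$ is the Catalan number. Theorem~\ref{thm:main} shows that, for $k\ge k_0$, his list contains every extremal permutation, as he conjectured.

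The theorem also passes to the limit objects of Hoppen, Kohayakawa, Moreira and Sampaio~\cite{HKMS}. Each limit permutation is the limit of a permutation sequence, so for $k\ge k_0$ the densities in it of the two monotone permutations of length $k+1$ add up to at least $k^{-k}$. Our constant $k_0$ is very large, and the argument says nothing about small $k$.

The starting point of the proof is Seidenberg's argument~\cite{Se} for the Erd\H{o}s--Szekeres theorem, which labels each term with the lengths of the longest monotone subsequences ending there. We replace these lengths by expected lengths of greedy walks that see a fresh random sample at each step, in the spirit of sequential selection~\cite{SaSt}. The walks have high entropy, so a permutation with few decreasing subsequences has small labels. Each level of the labelling then supplies many increasing subsequences. To make this exact, we must decide which of the two directions dominates, remove the loss caused by random fluctuations, and respect the rounding in $M_k(n)$.

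Section~\ref{sec:pre} introduces the labels and the walks. Section~\ref{sec:long} treats $n\ge(1+\mu)k^2$ for any fixed $\mu>0$, and Section~\ref{sec:short} treats $n\le(1+\mu)k^2$ for a small $\mu$. Three lemmas of Section~\ref{sec:long} are proved in Section~\ref{sec:add}.

\section{Preliminaries}\label{sec:pre}

We identify $\sigma$ with the set of points $(i,\sigma(i))$. Suppose that a point $c$ lies to the left of a point $p$. We write $c\lhd p$ if $c$ is lower than $p$, and $c\prec p$ if it is higher. In the second case, $c$ is a \emph{predecessor} of $p$, the point $p$ is a \emph{successor} of $c$, and the two points are \emph{inverted}. Both relations are transitive, and their chains are called \emph{increasing} and \emph{decreasing} sets. The \emph{reflection} $n+1-\sigma$ exchanges the two relations.

The \emph{rank} $r_B(p)$ of $p$ in a set $B$ is the number of $c\in B$ with $c\prec p$. A star on a function of sets denotes the same notion for $\lhd$; thus $r^*_B(p)$ counts the $c\in B$ with $c\lhd p$.

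Let $\psi_j$ be the piecewise linear function that agrees with $\binom xj$ at the nonnegative integers, and put $\psi=\psi_{k+1}$. Then $\psi$ is convex and $M_k(n)=k\psi(n/k)$. In particular, a union of $k$ increasing sets satisfies $m_k(\sigma)\ge M_k(n)$.

\begin{lemma}\label{lem:KK}
Suppose that $B$ has at most $\psi(y)$ increasing subsets of size $k+1$, where $y\ge k+1$. Then, for $z>0$,
\[
\sum_{C\subseteq B\text{ increasing},\ |C|>k}z^{|C|}\le(1+z)^{\lfloor y\rfloor}\bigl(1+z(y-\lfloor y\rfloor)\bigr).
\]
\end{lemma}

\begin{proof}
Let $j>k$. The Kruskal--Katona theorem~\cite{Ka,Kr} states that, among families of $(k+1)$-sets of a given size, an initial segment of the colexicographic order has the most $j$-sets all of whose $(k+1)$-subsets are in the family. The segment of size $\lfloor\psi(y)\rfloor$ consists of all $(k+1)$-subsets of $[\lfloor y\rfloor]$ and a proportion at most $y-\lfloor y\rfloor$ of those with largest element $\lfloor y\rfloor+1$. By double counting, it spans at most the same proportion of the $j$-sets with that largest element. Hence $B$ has at most $\psi_j(y)$ increasing $j$-sets. Now sum over $j$.
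\end{proof}

\begin{definition}[Records]
A \emph{$\tau$-sample} of $B$ retains each point independently with probability $\tau$. Its \emph{records} are the retained points with no retained predecessor. They form an increasing set $C$. We write $\nu=\nu(C)$ for the number of points of $B$ with no predecessor in $C$.
\end{definition}

By transitivity, an increasing set $C$ is the set of records exactly when its points are retained and the other points counted by $\nu(C)$ are not. Therefore
\begin{equation}\label{eq:rec}
\PP(C)=\tau^{|C|}(1-\tau)^{\nu(C)-|C|},\qquad
\EE|C|=\tau\,\EE\nu=R_\tau(B):=\tau\sum_{p\in B}(1-\tau)^{r_B(p)}.
\end{equation}

\begin{definition}[Peeling]
A \emph{rate rule} assigns a number $\kappa_B(p)\in[0,1]$ to each set $B$ and each $p\in B$, so that points of rank $0$ have rate $1$, and $\kappa_B(p)\le\kappa_B(c)$ whenever $c\prec p$. The associated \emph{peeling} starts at time $0$ with all points present. While the set of present points is $B$, each $p\in B$ accumulates weight at rate $\kappa_B(p)$. The point $p$ is removed at the time $v(p)$ at which its weight reaches $1$. We put $B_t=\{p:v(p)>t\}$.
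\end{definition}

Clearly $v\ge1$, and $v(c)\le v(p)$ when $c\prec p$. Writing $x_+=\max\{x,0\}$, we have
\begin{equation}\label{eq:cover}
\int_0^k\sum_{p\in B_t}\kappa_{B_t}(p)\,dt\ \ge\ n-\sum_p(v(p)-k)_+ .
\end{equation}

We bound $v$ by means of \emph{walks}. List the predecessors of $p$ as $c_1,c_2,\dots$ in decreasing order of $v$, breaking ties from right to left. A walk at $p$ draws a positive integer $i_p$ from a distribution depending only on $p$, and moves to $p^+=c_{i_p}$. If there is no such point, it stops, and we set $v(p^+)=0$. The points visited form a decreasing set, whose size is the \emph{length} of the walk. Since $v(p^+)\le t$ exactly when $i_p>r_{B_t}(p)$,
\begin{equation}\label{eq:walk}
v(p)-\EE v(p^+)=\int_0^{v(p)}\PP\bigl(i_p>r_{B_t}(p)\bigr)\,dt .
\end{equation}
If the right-hand side is at most $1$ for every $p$, then by induction $v(p)$ is at most the expected length of the walk started at $p$.

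\section{Long permutations}\label{sec:long}

The aim of this section is the following theorem.

\begin{theorem}\label{thm:long}
Fix $\mu>0$ and let $k$ be sufficiently large. If $n\ge(1+\mu)k^2$ and $\sigma\in S_n$ satisfies $m_k(\sigma)\le M_k(n)$, then $\sigma$ is a union of $k$ increasing sets or a union of $k$ decreasing sets.
\end{theorem}

These hypotheses are in force here and in Section~\ref{sec:add}. All asymptotic notation refers to $k\to\infty$ with $\mu$ fixed, uniformly in $n$ and $\sigma$. The symbol $\tO$ hides powers of $\log k$. A quantity is \emph{negligible} if it is $O(\exp(-k^a))$ for some absolute $a>0$. Put
\[
q=\frac nk,\quad \delta=k^{-1/3},\quad \eps=k^{-1/500},\quad \theta=\frac{(1+\delta)k}{q},\quad \tb=1-\theta,\quad z=\frac\theta\tb,\quad H=\frac{\log(1/\tb)}\theta .
\]
Thus $\theta n=(1+\delta)k^2$, the number $\tb$ is bounded away from $0$, and $1\le H=O(1)$. For integers $x'\ge x>k$ we have $\psi(x')\ge(x'/x)^{k+1}\psi(x)$, so $M_k(n)\le\psi((1+\delta)q)$. Lemma~\ref{lem:KK} gives
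\begin{equation}\label{eq:gen}
\sum_{|C|>k}z^{|C|}\le e^{H(1+3\delta)k},
\end{equation}
where the sum may be taken over either the increasing or the decreasing sets.

\begin{lemma}\label{lem:tail}
Consider a walk $p_1,p_2,\dots$ that starts at each point with probability at most $\theta$. Suppose that there are numbers $g(p)\ge0$ with
\begin{equation}\label{eq:renyi}
z^{-\delta}\sum_i\PP(i_p=i)^{1+\delta}\le1-\delta H+\delta^2H^2-\delta g(p)\quad\text{for every }p.
\end{equation}
Then, for $j>k$ and $G\ge0$, the probability that the length is at least $j$ and $\sum_{i<j}g(p_i)\ge G$ is at most
\[
\exp\Bigl(-\frac\delta2\Bigl(G+\frac{j-k}2-O(\delta k)\Bigr)\Bigr).
\]
\end{lemma}

\begin{proof}
Let $\mathcal E$ be the set of initial segments $C=(p_1,\dots,p_j)$ that realize the event. Summing over $p_j,p_{j-1},\dots,p_1$ in turn and using~\eqref{eq:renyi}, we get
\[
\sum_C z^{-\delta j}\,\PP(C)^{1+\delta}\exp\Bigl(\delta\sum_{i<j}\bigl(H-\delta H^2+g(p_i)\bigr)\Bigr)\le1 .
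\]
H\"older's inequality now yields $\PP(\mathcal E)\le\bigl(z^j|\mathcal E|\,e^{-G-(j-1)(H-\delta H^2)}\bigr)^{\delta/(1+\delta)}$. The result follows from~\eqref{eq:gen}.
\end{proof}

The \emph{geometric} distribution $\PP(i_p=i)=\theta\tb^{i-1}$ satisfies~\eqref{eq:renyi} with $g=0$. Indeed, the left-hand side is then $\EE e^{-\delta H\theta i_p}$, and we have $\EE(\theta i_p)=1$ and $\EE(\theta i_p)^2\le2$.

Consider the \emph{plain} rate rule $\kappa_B(p)=\tb^{r_B(p)}$. With the geometric distribution, the right-hand side of~\eqref{eq:walk} equals $1$. Lemma~\ref{lem:tail}, applied after the first step, shows that all removal times are at most a number $U=k+O(\delta k)$, which we take to be at least $k$. The same holds for the plain peeling with respect to $\lhd$. We denote its removal times by $u$, and put $A_s=\{p:u(p)>s\}$.

For any sets $A,B$ and any $p\in A\cap B$, the number $r_B(p)+r_A^*(p)$ is at least the number of points of $A\cap B$ to the left of $p$. Hence
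\begin{equation}\label{eq:cell}
\sum_{p\in A\cap B}(1-\tau)^{r_B(p)+r_A^*(p)}\le\frac1\tau\qquad(0<\tau<1).
\end{equation}
Take $A=A_s$ and integrate over $s\in[0,U]$. This gives
\begin{equation}\label{eq:RU}
R_\tau(B)\le U\quad\text{for every $B$ and every }\tau\le\theta .
\end{equation}
In particular, for $y\ge2$, only $O(yk/\theta)$ points of $B$ have rank at most $y/\theta$.

Write $R(B)=R_\theta(B)$. The \emph{defect} of $B$ is
\[
D(B)=\theta^2\sum_{p\in B}r_B(p)\,\tb^{\,r_B(p)-1}.
\]
It vanishes exactly when $B$ is increasing. By convexity, $D(B)\le4R_{\theta/2}(B)=O(k)$.

The plain peeling may overrun the time $k$. We shall speed it up at places where the increasing sets can pay for this. Put
\[
L=\bigl\lceil\sqrt{\log k}/\theta\bigr\rceil,\qquad W=\max\{2,\lceil\sqrt\eps/\theta\rceil\},\qquad\gamma=(\log k)^{-2},\qquad\zeta=\delta\eps^{-1/10}.
\]
Note that $\tb^L=k^{-o(1)}$ and $\tb^L\le\gamma$.

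\begin{definition}[Tight sets and heavy points]
A set $B$ is \emph{tight} if $R(B)\ge k-k^{0.9}$. A point of $B$ is \emph{low} if its rank in $B$ is at most $3L$. It is \emph{heavy} if it has at least $W$ low successors in $B$.
\end{definition}

The next lemma, proved in Section~\ref{sec:Q}, selects the dominant direction.

\begin{lemma}\label{lem:Q}
After reflecting $\sigma$ if necessary, there is a set $Q$ with the following properties:
\begin{itemize}
\item[(a)] every tight set has at most $\sqrt\eps\,k^{1+o(1)}/\theta$ heavy points outside $Q$;
\item[(b)] for $j=\lceil\gamma k\rceil$, the set $Q$ has at most $(\eps^{1/5}/\theta)^j$ decreasing subsets of size $j$.
\end{itemize}
\end{lemma}

Fix such a set $Q$. Call the heavy points of $B$ outside $Q$ \emph{marked}, and let $s_B(p)$ be the number of marked predecessors of $p$. Define
\begin{equation}\label{eq:kappa}
\kappa_B(p)=\begin{cases}\tb^{\,r_B(p)}+\zeta\theta s_B(p)&\text{if $p$ is low,}\\ \tb^{\,r_B(p)}&\text{otherwise.}\end{cases}
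\end{equation}
This is a rate rule: among low points, each additional predecessor lowers the first term by at least $\theta\tb^{3L}>\zeta\theta$. Also, $\kappa_B(p)\le2\tb^{\,r_B(p)}$. For the rest of this section, $v$ and $B_t$ refer to this rule.

\begin{lemma}\label{lem:time}
The average of $(v(p)-k)_+$ over all points $p$ is negligible.
\end{lemma}

\begin{proof}
Call $p$ \emph{good} if $\theta s_{B_t}(p)\ge\gamma$ at every time $t$ with $L<r_{B_t}(p)\le3L$. If $p$ is not good, let $i_p$ be geometric. If $p$ is good, modify the geometric distribution by moving probability $\zeta\gamma/L$ from $i$ to $i+L$, for each $L<i\le2L$. This raises $\PP(i_p>r)$ by at most $\zeta\gamma$, and only when $L<r<3L$. So the right-hand side of~\eqref{eq:walk} is always at most $1$. Every transition has probability at most $\theta$.

The function $z^{-\delta}x^{1+\delta}$ has second derivative at least $\delta/z$ on $(0,z]$. Each of the $L$ transfers therefore lowers the left-hand side of~\eqref{eq:renyi} by $\Omega(\delta\tb^{2L}\zeta\gamma/L)$. Thus we may take $g(p)=\zeta k^{-o(1)}$ at good points.

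Start the walk at a uniformly random point. By Jensen's inequality, and by Lemma~\ref{lem:tail} for $j>2k$, it suffices to show that the length exceeds $k$ with negligible probability.

Call a pair $c\prec p$ \emph{exceptional} if, at some time $t<v(c)$, the point $p$ is low and $c$ is not heavy. While $c$ is present, its set of low successors can only grow. Hence each $c$ forms an exceptional pair with at most $W-1$ successors.

Suppose that $p$ is not good. At some time it is low, has more than $L$ predecessors present, and fewer than $\gamma/\theta$ of them are marked. Each of the others lies in $Q$ or forms an exceptional pair with $p$. Call a step from $p$ \emph{stray} if it neither ends in $Q$ nor follows an exceptional pair. The step from $p$ is stray with probability at most $\gamma+\tb^L\le2\gamma$.

Now consider the first $k$ steps of a walk of length greater than $k$. Each of the following has negligible probability:
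\begin{itemize}
\item at least $\gamma k$ steps start at good points, by Lemma~\ref{lem:tail} with $G=\zeta k^{1-o(1)}$;
\item at least $3\gamma k$ steps from other points are stray, by Chernoff's inequality;
\item at least $j=\lceil\gamma k\rceil$ steps end in $Q$, since Lemma~\ref{lem:Q}(b) bounds this probability by $\binom kj\eps^{j/5}$.
\end{itemize}
In the remaining case, all but at most $5\gamma k$ steps follow exceptional pairs. We count these walks backwards from $p_{k+1}$, and use $\theta(W-1)\le\max\{\theta,\sqrt\eps\}$. Their total probability is at most
\[
\sum_{i\le5\gamma k}\binom ki(\theta n)^i\max\{\theta,\sqrt\eps\}^{k-i}=e^{-\Omega(k)} .\qedhere
\]
\end{proof}

The next lemma shows that the faster rates are paid for. For a set $B$, let $y(B)$ be the least real number $y\ge(1-\delta/2)q$ such that $B$ has at most $\psi(y)$ increasing subsets of size $k+1$. Let $B'$ be the random subset of $B$ that keeps each $p$ independently with probability $\tb^{\,r_B(p)/(k+1)}$.

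\begin{lemma}\label{lem:row}
There is a negligible $\omega$ such that every set $B$ satisfies
\[
\EE\,y(B')\ \ge\ \sum_{p\in B}\kappa_B(p)+\frac{\delta D(B)}{10\,\theta}-\frac\omega\theta .
\]
\end{lemma}

For very large $n$ we also need a stability statement.

\begin{lemma}\label{lem:clean}
Let $q\ge k^{40}$ and $\beta=k^{-10}$. Suppose that disjoint sets $X_1,\dots,X_k$ cover all but $\beta q$ points, and that each point of $X_i$ is inverted with at most $\beta q$ points of $X_i$. Then $\sigma$ is a union of $k$ increasing sets.
\end{lemma}

These two lemmas are proved in Sections~\ref{sec:row} and~\ref{sec:clean}.

\begin{proof}[Proof of Theorem~\ref{thm:long}]
For every $(k+1)$-set $C$, the inequality of arithmetic and geometric means gives
\[
\int_0^\infty\PP(C\subseteq B_t')\,dt\le\frac1{k+1}\sum_{p\in C}\int_0^{v(p)}\tb^{\,r_{B_t}(p)}dt\le1 .
\]
Summing over increasing sets $C$, we obtain
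\[
\frac1k\int_0^k\EE\,\psi(y(B'_t))\,dt\le\psi(q)+\psi((1-\delta/2)q)\le(1+e^{-\delta k/3})\psi(q).
\]
As $\psi$ is convex and $\psi(0)=0$, it follows that $\int_0^k\EE\,y(B'_t)\,dt\le(1+e^{-\delta k/3})n$. Combine this with~\eqref{eq:cover} and Lemmas~\ref{lem:time} and~\ref{lem:row}, recalling that $\theta n=O(k^2)$. We find that $\int_0^kD(B_t)\,dt$ is negligible. Since $D(B)\le\theta|B|$, Lemma~\ref{lem:time} extends this to
\[
\int_0^\infty D(B_t)\,dt=\theta\sum_p\rho(p),\qquad\text{where }\ \rho(p)=\int_0^{v(p)}\theta\, r_{B_t}(p)\,\tb^{\,r_{B_t}(p)-1}dt .
\]

A point $p$ accumulates weight at most $2\rho(p)$ while its rank exceeds $1/\theta$. So its rank is at most $1/\theta$ during a final interval of length at least $1-2\rho(p)$. Therefore $\int_{v(p)-1}^{v(p)}\theta r_{B_t}(p)\,dt=O(k^2\rho(p))$.

Choose $t_0$ uniformly in $(1/2,1)$, and put $X_i=\{p:t_0+i-1<v(p)\le t_0+i\}$ for $i\in[k]$. The number of inversions inside $X_i$ is at most the sum of the ranks of its points at time $t_0+i-1$. Hence, for some $t_0$ and some negligible $\omega$, the sets $X_i$ contain at most $\omega q^2$ inversions in total. By Lemma~\ref{lem:time}, we may also assume that they miss at most $\omega q$ points.

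If $q\le k^{40}$, both numbers are less than $1$, and we are done. Otherwise, we discard the points that are inverted with more than $\beta q$ points of their own set, and apply Lemma~\ref{lem:clean}.
\end{proof}

\section{Short permutations}\label{sec:short}

Together with Theorem~\ref{thm:long}, the following result proves Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:short}
There is a constant $0<\mu<1/2$ such that $m_k(\sigma)\ge M_k(n)$ whenever $k$ is sufficiently large, $n\le(1+\mu)k^2$ and $\sigma\in S_n$.
\end{theorem}

As in~\cite{SS}, we take a counterexample $\sigma$ with $n$ minimal. The notation of Section~\ref{sec:long} is not used here. Write $n=kh+r$ with $1\le r\le k$, and put
\[
d=h-k,\qquad\varphi=d/k,\qquad\Lambda=\log(1/\varphi),\qquad b=\binom h{k+1},\qquad s=\binom hk=\frac{k+1}d\,b .
\]
Then $M_k(n)=kb+rs$. Theorem~\ref{thm:SS} gives $d\ge k^{0.4}$. Since $\varphi\le\mu$, we may assume that $\Lambda$ is large and that $\varphi\Lambda^2$ is small.

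We have $M_k(n)-M_k(n-1)=s$. By minimality, every point lies in fewer than $s$ monotone $(k+1)$-sets. In particular, no monotone set has more than $h$ points. Moreover,
\begin{equation}\label{eq:small}
m_k(\sigma)<M_k(n)\le k\binom{h+1}d\le e^{d(\Lambda+2)} .
\end{equation}
Say that a monotone set has $f$ \emph{swaps} if $f$ of its points have distinct substitutes outside it, such that any choice of substitutions keeps it monotone. By~\eqref{eq:small},
\begin{equation}\label{eq:swap}
\text{a monotone set with more than $k$ points has at most $2d\Lambda$ swaps.}
\end{equation}

\begin{lemma}\label{lem:disjoint}
After reflecting $\sigma$ if necessary, there are at least $(1-12\varphi\Lambda)k$ disjoint increasing sets of size $h$.
\end{lemma}

\begin{proof}
By Greene's theorem~\cite{Gr}, there is a partition $\lambda$ of $n$ such that $\lambda_1+\dots+\lambda_i$ is the largest size of a union of $i$ increasing sets, and the conjugate partition $\lambda'$ has the same property for decreasing sets. Let $i=\lceil0.45k\rceil$. If both $\lambda_i$ and $\lambda'_i$ were less than $k+d/12$, we would have
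\[
n\le(k+d/12)^2+0.9k(11d/12+1)<kh .
\]
So we may assume that $\lambda_i\ge k+d/12$. In an optimal family of $i$ disjoint increasing sets, each member has at least $\lambda_i$ points. Fix such a family and let $T$ be its union. At most $0.56k^2$ points lie outside $T$.

\smallskip\noindent\emph{The rates.}
Let a set $B$ have $m_0$ points of rank $0$ and $m_1$ points of rank $1$. The inversions among these points form disjoint stars centered at the points of rank $0$. Call a star \emph{simple} if it has exactly one leaf, and let $f$ be the number of simple stars. The leaves, together with the centers that have no leaves, form an increasing set. Let $m$ be its size. Then
\[
\max\{m_0,m_1\}\le m\le h,\qquad m_1\le f+2(m-m_0).
\]

Suppose first that $m>k$. By~\eqref{eq:swap}, $f\le2d\Lambda$. The stars have at most $2h$ points, so they contain at most $3s$ increasing $(k+1)$-sets. Counting those that meet every simple star, we get
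\[
3s\ge2^f\binom{m-f}{k+1-f}\ge1.8^f\binom m{k+1}\ge1.8^f(\varphi/4)^{h-m}b .
\]
The last step uses the fact that the $h-m$ largest elements of $[d-1]$ have geometric mean at least $(d-1)/e$. Thus $f\le2\Lambda(h-m+1)$, and so $m_1\le3\Lambda(h-m_0+1)$.

Call $B$ \emph{bad} if $m\le k$ and $m_0+1.01\varphi m_1>h-1$. Put $\pi(B)=0.9999\varphi$ if $B$ is bad, and $\pi(B)=1.01\varphi$ otherwise. We peel with rate $1$ at rank $0$, rate $\pi(B)$ at rank $1$, and rate $0$ at higher ranks. If $m\le k$, the total rate is at most $h-1$. In all cases, therefore,
\begin{equation}\label{eq:total}
\sum_{p\in B}\kappa_B(p)\le h+6\varphi\Lambda-\tfrac12\mathbf 1[m_0<h].
\end{equation}

\smallskip\noindent\emph{The bad times.}
A bad set has $m_0\ge k-0.02d$ and $f\ge0.98k$. Suppose that a point $p$ of a simple star lies in $T$. Then $p$ lies in an increasing set of size at least $k+d/12$. It also lies in the increasing set of size $m_0$ formed by $p$ and the centers of the other stars. Exchange the parts of these two sets that follow $p$. One of the two resulting increasing sets has more than $k$ points. By~\eqref{eq:swap}, at most $2d\Lambda$ simple stars lie before $p$, or at most $2d\Lambda$ lie after it.

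Consequently, a bad set has at least $1.9k$ points of rank at most $1$ outside $T$. Such points are removed within two units of time. Hence the times $t$ at which $B_t$ is bad can be covered by at most $0.295k$ intervals of length $2$.

\smallskip\noindent\emph{The walk.}
Given $p$, let $v_1\ge v_2$ be the removal times of the first two predecessors in its list, with value $0$ for a missing one. During $[v_2,v_1)$ the point $p$ has rank $1$ and its remaining predecessor has rank $0$. So $v_1-v_2\le1$ and $0.99\le v(p)-v_1\le1$.

Let $\pi_p$ be the average of $\pi(B_t)$ over $[v_2,v_1)$, or $1.01\varphi$ if this interval is empty. Take $i_p=2$ with probability $\pi_p$, and $i_p=1$ otherwise. The right-hand side of~\eqref{eq:walk} is then equal to $1$.

Call $p$ \emph{slow} if $[v_1-1/2,v_1)$ contains a bad time. The removal times of slow points lie in at most $0.295k$ intervals of length $2.51$. Each step lowers $v$ by at least $0.99$, so a walk visits at most $0.885k$ slow points. All other points have $\pi_p\ge1.0049\varphi$. Thus $\sum\pi_p\ge1.0004d$ over the first $k$ steps of any walk of length greater than $k$.

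By the martingale form of Chernoff's inequality, those among these walks that choose $i_p=2$ fewer than $1.0002d$ times in their first $k$ steps have total probability $e^{-\Omega(d)}$. Each other initial segment has probability at most $(2\varphi)^{1.0002d}$, so by~\eqref{eq:small} these also have total probability $e^{-\Omega(d)}$. Hence $v(p)\le k+he^{-\Omega(d)}$ for every $p$.

Now~\eqref{eq:cover} shows that the total rate has integral at least $n-1\ge kh$ over $[0,k]$. By~\eqref{eq:total}, the times in $[0,k]$ with $m_0<h$ have measure at most $12\varphi\Lambda k$. For $t_0\in[0,1)$, the points of rank $0$ at the times $t_0,t_0+1,\dots,t_0+k-1$ form $k$ disjoint increasing sets. Averaging over $t_0$ proves the lemma.
\end{proof}

The last step develops the count of longest increasing sets through oversized layers used by Samotij and Sudakov~\cite{SS}.

\begin{proof}[Proof of Theorem~\ref{thm:short}]
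Let $X_1,X_2,\dots$ be the sets given by Lemma~\ref{lem:disjoint}. The \emph{height} and the \emph{depth} of a point are the largest sizes of an increasing set ending and starting there. Since $n<(k+1)h$, there is $t^*\in[h]$ such that at most $k$ points have height $t^*$.

Define the \emph{level} of a point to be its height if this is at most $t^*$, and to be $h+1$ minus its depth otherwise. Levels lie in $[h]$ and increase strictly along $\lhd$. So the points of level $t$ form a decreasing set $A_t$, which meets every increasing $h$-set once. Let $x_i^t$ be the point of $X_i$ in $A_t$.

Call $t$ \emph{large} if $|A_t|=k+j$ with $j\ge1$. Then $j\le d$ and $t\ne t^*$. The values of $j$ over all large levels add up to at least $r$.

Fix a large $t$. Put $y_i=x_i^{t+1}$ if $t<t^*$, and $y_i=x_i^{t-1}$ if $t>t^*$. Let $N_i$ be the set of points of $A_t$ that are not inverted with $y_i$. Each $a\in N_i\setminus\{x_i^t\}$ gives a \emph{branch}: an increasing $h$-set that contains $a$ and agrees with $X_i$ on the side of level $t$ containing $t^*$. It exists by the definition of levels. We claim that the number of branches obtained in this way satisfies
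\begin{equation}\label{eq:branch}
\sum_i(|N_i|-1)\ge k\Bigl(\frac jd+\frac1{20\Lambda}\Bigr).
\end{equation}

Each $i$ with $|N_i|=1$ gives a swap of $A_t$, so there are at most $2d\Lambda$ such indices. The sum is therefore at least $(1-14\varphi\Lambda)k$. If at most $k/2$ indices have $|N_i|=2$, then the sum is at least $1.4k$, and~\eqref{eq:branch} holds.

Otherwise, fix $\lfloor k/2\rfloor$ of these indices. Any $l$ of the corresponding points $y_i$ form a decreasing set together with at least $k+j-2l$ points of $A_t$. Thus
\[
\frac{k(1.1k)^d}{d!}\ge m_k(\sigma)\ge\sum_{l<j}\binom{\lfloor k/2\rfloor}l\binom{k-d}{j-1-l}\ge\frac{(1.4k)^{j-1}}{(j-1)!}.
\]
If $j\ge d/2$, this gives $(1.4/1.1)^{d/2-1}\le k(2.2/\varphi)^{d-j+1}$. In either case we get $j/d\le1-1/(10\Lambda)$, which again proves~\eqref{eq:branch}.

There are at least $\max\{1,r/d\}$ large levels. Hence the sets $X_i$ and their branches number at least $k(1+r/d)(1+1/(50\Lambda))$. From each of them, take the $(k+1)$-subsets that contain $x_i^{t^*}$ and, in the case of a branch, the point $a$. There are at least $\binom{h-2}{k-1}\ge(1-2\varphi)b$ such subsets.

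No subset is taken twice. Its point of level $t^*$ determines $i$. On each side of $t^*$, its point outside $X_i$ with level closest to $t^*$, if there is one, must be $a$. Therefore
\[
m_k(\sigma)\ge(1-2\varphi)\Bigl(1+\frac1{50\Lambda}\Bigr)\Bigl(1+\frac rd\Bigr)kb>kb+rs=M_k(n),
\]
a contradiction.
\end{proof}

\section{Additional proofs}\label{sec:add}

We return to the hypotheses and notation of Section~\ref{sec:long}. We first show that the defect of a tight set is either very small or almost $k$ or more, and then prove the three postponed lemmas.

\subsection{The defect of a tight set}

\begin{lemma}\label{lem:dich}
Every tight set $B$ satisfies $D(B)\le\eps k$ or $D(B)\ge(1-\eps)k$.
\end{lemma}

\begin{proof}
Put $\eta=k^{-0.04}$ and $w=k^{-0.003}$, and suppose that $D(B)\le(1-2\eta)k$. We show that $D(B)=\tO(wk)$, which suffices.

Discard the points of rank greater than $(\log k)^2/\theta$. This leaves the other ranks unchanged, and changes $R(B)$ and $D(B)$ by $o(1)$. By~\eqref{eq:RU}, the set $B$ now has $\tO(k/\theta)$ points and $\tO(k/\theta^2)$ inversions. Let $Z$ be the set of points with more than $1/(w\theta)$ successors in $B$, so that $\theta|Z|=\tO(wk)$. Since $\tb^{\,r-r'}\ge\tb^{\,r}+r'\theta\tb^{\,r-1}$ for $0\le r'\le r$, we have
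\begin{equation}\label{eq:hubs}
\theta^2\sum_{p\in B}r_Z(p)\,\tb^{\,r_B(p)-1}\le R(B\setminus Z)-R(B)+\theta|Z|=\tO(wk),
\end{equation}
by~\eqref{eq:RU} and tightness.

\smallskip\noindent\emph{A long random increasing set.}
Let $B^-$ be the set of points with at most $\sqrt k/\theta$ successors in $B$. Then $\theta|B\setminus B^-|=\tO(\sqrt k)$. Let $C=\{c_1\lhd c_2\lhd\cdots\}$ be the set of records of a $\tau$-sample of $B^-$, where $\tau=(1+\eta)\theta$. By convexity,
\[
\EE|C|\ge(1+\eta)\bigl(R(B)-\eta D(B)\bigr)-\tO(\sqrt k)\ge k+\eta^2k/2 .
\]
Also $\EE|C|=\tO(k)$. For two distinct points, the covariance of the events that they are records is at most $\tau^3$ times the number of their common predecessors in $B^-$. So $|C|$ has variance $\tO(k^{3/2})$, and Chebyshev's inequality gives $\PP(|C|\le k)\le k^{-0.3}$.

For a random increasing set $X$, let $\mathcal H(X)$ be its entropy plus $\EE|X|\log z$. By~\eqref{eq:rec},
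\[
\mathcal H(C)=\EE|C|\Bigl(\frac{-\log(1-\tau)}\tau-\log\frac{\tau}{(1-\tau)z}\Bigr)\ge Hk-O(\eta k).
\]
Now let $|X|$ have the same distribution as $|C|$. Condition on whether $|X|>k$, and apply Jensen's inequality and~\eqref{eq:gen}. This gives
\[
\mathcal H(X)\le\log2+H(1+3\delta)k+k^{-0.3}\log\sum_{j\le k}(zn)^j\le Hk+O(\eta k).
\]
So the entropy of $X$ exceeds that of $C$ by at most $O(\eta k)$.

\smallskip\noindent\emph{Resampling.}
Condition on $|C|$ and on the records of even index. For odd $i$, let $V_i$ be the set of $c\in B^-$ with $c_{i-1}\lhd c\lhd c_{i+1}$, omitting a condition if the record in it does not exist. The sets $V_i$ are disjoint. Let $f(c)$ be the number of successors of $c$ in $V_i$.

A successor of $c_i$ that has no predecessor among the even records lies in $V_i$, and no point of $V_i$ has such a predecessor. Hence $\nu(C)$ is a constant minus $\sum_if(c_i)$. By~\eqref{eq:rec}, the odd records are conditionally independent, and the law $\pi_i$ of $c_i$ is proportional to $(1-\tau)^{-f(c)}$ on $V_i$.

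Obtain $X$ by resampling each odd record uniformly in $V_i$. The increase in entropy is the expected sum of the relative entropies of the $\pi_i$ with respect to the uniform laws. Let $d_i=\sum_{c\in V_i}\bigl|\pi_i(c)-1/|V_i|\bigr|$. Pinsker's inequality gives $\EE\sum_id_i^2=O(\eta k)$. Two applications of the Cauchy--Schwarz inequality yield
\begin{equation}\label{eq:TV}
\EE\sum_id_i=\tO(\eta^{1/2}k),\qquad\EE\sum_i\sqrt{d_i\theta|V_i|}=\tO(\eta^{1/4}k).
\end{equation}

Call $c\in V_i$ \emph{dominant} if $\theta f(c)\ge w$. By transitivity, the rightmost $\lceil f(c)/2\rceil$ successors $p$ of a dominant point $c$ in $V_i$ satisfy $f(p)\le f(c)/2$. So $\pi_i(p)\le e^{-w/2}\pi_i(c)$ for these points.

If some dominant $c$ has $\pi_i(c)\le(1+w/8)/|V_i|$, then at least $w/(2\theta)$ points have probability at most $(1-w/4)/|V_i|$. In this case $8d_i\theta|V_i|\ge w^2$. Otherwise, the dominant points have total probability at most $9d_i/w$. In both cases, $c_i$ is dominant with probability at most $\bigl(9d_i+\sqrt{8d_i\theta|V_i|}\bigr)/w$.

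The same argument applies to the even indices. By~\eqref{eq:TV}, the expected number of dominant records is $\tO(\eta^{1/4}k/w)$. Consequently,
\[
\EE\sum_{c_i\notin Z}\theta f(c_i)=\tO\bigl(wk+\eta^{1/4}k/w^2\bigr)=\tO(wk).
\]

Finally, suppose that $p\in B^-$ has exactly one sampled predecessor $c$. Then $c$ is a record and $p$ is counted by $f(c)$. This happens with $c\notin Z$ with probability at least $\frac12\theta r_{B\setminus Z}(p)\tb^{\,r_B(p)-1}$. Therefore
\[
\theta^2\sum_{p\in B^-}r_{B\setminus Z}(p)\,\tb^{\,r_B(p)-1}=\tO(wk).
\]
The points of $B\setminus B^-$ contribute $\tO(\sqrt k)$ to $D(B)$. Adding~\eqref{eq:hubs} completes the proof.
\end{proof}

\subsection{The proof of Lemma~\ref{lem:Q}}\label{sec:Q}

In this subsection, $v$ and $B_t$ refer to the plain peeling. For sets $A$ and $B$, abbreviate $r=r_B(p)$ and $r^*=r_A^*(p)$. With sums over $p\in A\cap B$, put
\[
f=\theta\sum\tb^{\,r+r^*},\qquad\alpha=\theta^2\sum r\,\tb^{\,r+r^*-1},\qquad\alpha^*=\theta^2\sum r^*\tb^{\,r+r^*-1}.
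\]
Let $F(\tau)$ be the left-hand side of~\eqref{eq:cell}. It is convex, with $\theta F(\theta)=f\le1$ and $-\theta^2F'(\theta)=\alpha+\alpha^*$. Compare this derivative with the difference quotients at $(1\pm k^{-0.05})\theta$. By~\eqref{eq:cell},
\begin{equation}\label{eq:alpha}
|\alpha+\alpha^*-1|\le2k^{-0.05}+k^{0.05}(1-f).
\end{equation}

First take $A=A_s$ and $B=B_t$, with $(s,t)\in[0,U]^2$. By the definition of the peelings,
\[
\int\alpha\,ds=D(B_t),\qquad\int\alpha^*dt=D^*(A_s),\qquad\iint f=\int R(B_t)\,dt=\theta n=U^2-O(\delta k^2).
\]
Thus $\iint|\alpha+\alpha^*-1|=O(k^{1.95})$. By~\eqref{eq:RU}, the set $B_t$ is tight for all $t$ outside a set of measure $O(\delta k^{1.1})$. The corresponding statement holds for $A_s$.

After reflecting if necessary, we may assume that $\iint\alpha\le0.51k^2$. By Lemma~\ref{lem:dich}, the set $I=\{t:D(B_t)\le\eps k\}$ then has measure at least $k/3$. Let $J=\{s:D^*(A_s)\le\eps k\}$. The integral of $\alpha+\alpha^*$ over $J\times I$ is at most $2\eps kU$, so $J$ has measure $O(\eps k)$. Applying Lemma~\ref{lem:dich} to the reflection, we conclude that
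\begin{equation}\label{eq:chi}
\theta\sum_p\chi(p)=\int D^*(A_s)\,ds\ge(1-O(\eps))k^2,\qquad\text{where }\ \chi(p)=\int_0^{u(p)}\theta\, r^*_{A_s}(p)\,\tb^{\,r^*_{A_s}(p)-1}ds .
\end{equation}

We claim that $\chi(p)\le1$ for every $p$. Let $c_1,c_2,\dots$ be the list of points $c\lhd p$ used by the walk. Let $\Phi(\tau)$ be the expected maximum of $u$ over a $\tau$-sample of this list, an empty maximum being $0$. Then $\chi(p)=\theta\Phi'(\theta)$. Differentiating with respect to one point at a time, we get
\[
\Phi'(\theta)=\sum_i\tb^{\,i-1}\Bigl(u(c_i)-\EE\max\{u(c_j):j>i,\ c_j\text{ sampled}\}\Bigr).
\]
Every $c\lhd c_i$ comes after $c_i$ in the list. By~\eqref{eq:walk}, each bracket is at most $1$, and the claim follows.

Let $Q_0=\{p:\chi(p)<1/2\}$. The claim and~\eqref{eq:chi} give $\theta|Q_0|=O(\eps k^2)$. Call a set \emph{thin} if all its points are low in it. Choose a maximal family of disjoint thin subsets of $Q_0$, each of size at least $\sqrt\eps\,k/\theta$, and let $Q$ be its union. The family has $O(\sqrt\eps\,k)$ members.

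To prove (b), put $y=\eps^{-1/4}$. A nonempty decreasing subset of a thin set is specified by its last point and a subset of at most $3L$ predecessors. Hence, summing over decreasing subsets of $Q$,
\[
\sum_C(y\theta)^{|C|}\le\bigl(1+y\theta n(1+y\theta)^{3L}\bigr)^{O(\sqrt\eps\,k)}\le\exp\bigl(\eps^{1/4}k^{1+o(1)}\bigr)\le e^{\gamma k}.
\]
This implies (b).

To prove (a), let $B$ be any tight set, and let $S$ be its set of heavy points outside $Q$. Each heavy point contributes at least $\theta^2W\tb^{3L}\ge\theta\sqrt\eps\,k^{-o(1)}$ to $D(B)$. This settles the case $D(B)\le\eps k$.

Otherwise $D(B)\ge(1-\eps)k$, by Lemma~\ref{lem:dich}. Integrate~\eqref{eq:alpha} for this $B$ and $A=A_s$, using $\int f\,ds=R(B)$. We obtain
\[
\theta\sum_{p\in B}\tb^{\,r_B(p)}\chi(p)=\int\alpha^*ds\le U-D(B)+O(k^{0.95})=O(\eps k).
\]
Heavy points are low, so $\theta|S\setminus Q_0|\le\eps k^{1+o(1)}$. The set $S\cap Q_0$ is thin and disjoint from $Q$, so $\theta|S\cap Q_0|<\sqrt\eps\,k$ by maximality.\qed

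\subsection{The proof of Lemma~\ref{lem:row}}\label{sec:row}

Let $S$ be the set of marked points of $B$. Let $\Gamma$ be $\theta$ times the number of pairs $c\prec p$ with $c\in S$ and $p$ low. Then
\[
\sum_{p\in B}\kappa_B(p)=R(B)/\theta+\zeta\Gamma,\qquad\sqrt\eps\,|S|\le\Gamma\le k^{1+o(1)}/\theta .
\]
If $B$ is not tight, the right-hand side in the lemma is at most $k/\theta\le(1-\delta/2)q$, and there is nothing to prove. So we may assume, by Lemma~\ref{lem:Q}(a), that $\theta|S|\le\sqrt\eps\,k^{1+o(1)}$.

Put $\tau=(1-\delta/8)\theta$ and $x=\tau/(1-\tau)$. Let $C$ and $\nu$ come from a $\tau$-sample of $B'$. Since $\tb^{1/(k+1)}(1-\tau)\ge\tb+\delta\theta/10$, averaging over both $B'$ and the sample gives
\[
\EE\nu\ge\sum_{p\in B}(\tb+\delta\theta/10)^{r_B(p)}\ge\frac{R(B)}\theta+\frac{\delta D(B)}{10\,\theta}.
\]
It remains to prove that
\begin{equation}\label{eq:goal}
\EE\,y(B')\ge\EE\nu+\zeta\Gamma-\omega/\theta .
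\end{equation}
Here and below, $\omega$ denotes a negligible quantity that may change from line to line.

Fix $B'$ for the moment, and write $y=y(B')$ and $y_0=\lfloor y\rfloor$. Let $\mathcal B$ be the event that $|C|\le k$ and $\nu>(1-5\delta/8)q$. Reveal the sample from left to right. Each point with no earlier record as a predecessor becomes a record with probability $\tau$, and $\tau(1-5\delta/8)q\ge(1+\delta/5)k$. So Chernoff's inequality gives $\PP(\mathcal B)=e^{-\Omega(\delta^2k)}$.

Let $\tilde\nu=0$ on $\mathcal B$, and $\tilde\nu=\nu$ elsewhere. By~\eqref{eq:rec}, $\PP(C)=x^{|C|}(1+x)^{-\nu(C)}$. When $|C|\le k$, we have $\tilde\nu\le y-\delta q/8$. Lemma~\ref{lem:KK} therefore yields
\begin{equation}\label{eq:mgf}
\EE(1+x)^{\tilde\nu-y_0}\le1+x(y-y_0)+\omega .
\end{equation}

\smallskip\noindent\emph{Case 1: $\theta|S|\le k^{0.1}$.}
In this case we use the integrality of $\nu$. For integers $j$, put $\phi(j)=\min\{\theta j(j-1),|j|\}$. Then $(1+x)^j\ge1+xj+\Omega(x\phi(j))$. This follows from the binomial theorem if $j\ge0$. If $j<0$, it follows from the identity
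\[
(1+x)^j-1-xj=x\sum_{i=1}^{|j|}\bigl(1-(1-\tau)^i\bigr).
\]
Since $n\PP(\mathcal B)\le\omega/\theta$, inequality~\eqref{eq:mgf} gives
\begin{equation}\label{eq:excess}
y\ge\EE\nu+\Omega\bigl(\EE\phi(\nu-y_0)\bigr)-\omega/\theta .
\end{equation}

Let $S_1\subseteq S$ consist of the $\min\{|S|,\lceil1/\theta\rceil\}$ points with the most low successors in $B$. These account for at least $k^{-0.1}\Gamma$ of $\Gamma$. Condition on the sample outside $S_1$. For $c\in S_1\cap B'$, let $\Delta_c$ be the number of successors of $c$ in $B'$ with no sampled predecessor outside $S_1$.

The sample misses $S_1$ with probability $\Omega(1)$. It meets $S_1$ exactly in $c$ with probability $\Omega(\theta)$. The values of $\nu$ in these two situations differ by $\Delta_c$. For integers $j$ and $\Delta\ge0$, one of $j$ and $j+\Delta$ is at distance at least $\Delta/2$ from $1/2$. Hence
\[
\phi(j)+\phi(j+\Delta)\ge\tfrac14\Delta\min\{\theta(\Delta-1),1\}.
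\]
As $\theta|S_1|\le2$, it follows that
\[
\EE\phi(\nu-y_0)\ge\Omega(\theta)\sum_{c\in S_1\cap B'}\EE\bigl[\Delta_c\min\{\theta(\Delta_c-1),1\}\bigr].
\]

For each $c\in S_1$, fix a set $Y_c$ of $W$ low successors in $B$. Since $\theta W\le2$, the expression in square brackets is at least $\theta/2$ times the number of pairs $(p,p')$ of distinct points counted by $\Delta_c$, with $p$ low in $B$ and $p'\in Y_c$.

Now average over $B'$ as well. Each candidate triple $(c,p,p')$ is counted with probability at least $(1-o(1))\tb^{6L}=k^{-o(1)}$. Also, $\theta(W-1)\ge\sqrt\eps/2$. So the average of $\phi(\nu-y_0)$ is at least $\sqrt\eps\,k^{-0.1-o(1)}\Gamma$. Together with~\eqref{eq:excess}, this proves~\eqref{eq:goal}.

\smallskip\noindent\emph{Case 2: $\theta|S|>k^{0.1}$.}
Put $\xi=\delta\eps^{-1/5}+k^{0.01}/(\theta|S|)$. Then $\xi\le2k^{-0.09}$ and $\xi^2\theta|S|=o(\delta^2k)$. Let $\PP_1$ be the law of the sample when its rate on $S$ is lowered to $(1-\xi)\tau$.

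The likelihood ratio $d\PP_1/d\PP$ has second moment at most $(1+\xi^2x)^{|S|}$. Hence the relative entropy of $\PP_1$ is $O(\xi^2\theta|S|)$. By the Cauchy--Schwarz inequality, $\PP_1(\mathcal B)$ is negligible. Recall that $\EE_1X$ is at most $\log\EE e^X$ plus the relative entropy, for any random variable $X$. Apply this to $X=(\tilde\nu-y_0)\log(1+x)$. By~\eqref{eq:mgf},
\[
\EE_1\nu\le y+1+O(\xi^2|S|)+\omega/\theta .
\]
On the other hand, each pair $c\prec p$ in $B'$ with $c\in S$ contributes at least $\xi\tau\tb^{\,r_B(p)}$ to $\EE_1\nu-\EE\nu$. Averaging over $B'$, we obtain
\[
\EE\,y(B')\ge\EE\nu+k^{-o(1)}\xi\Gamma-1-O(\xi^2|S|)-\omega/\theta .
\]
We have $\xi\Gamma\ge k^{0.009}$, $\xi^2|S|\le k^{-0.08}\xi\Gamma$ and $\zeta\le\eps^{1/10}\xi$. This proves~\eqref{eq:goal}.\qed

\subsection{The proof of Lemma~\ref{lem:clean}}\label{sec:clean}

Put $P=q^{k+1}/(k+1)!$, so that $m_k(\sigma)\le kP$. Let $y_i=(|X_i|/q-2k\beta)_+$. Choosing points one at a time, we see that $X_i$ has at least $y_i^{k+1}P$ increasing $(k+1)$-sets. We have
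\[
\sum_iy_i\ge k-3k^2\beta,\qquad y^{k+1}\ge1+(k+1)(y-1)+(y-1)^2\quad(y\ge0).
\]
It follows that $|X_i|=(1+O(k^{-3}))q$ for every $i$. It also follows that at most $4k^{-7}P$ increasing $(k+1)$-sets are not contained in a single $X_i$.

Let $\ell=\lfloor q-3q/k^2\rfloor$ and $\Delta=100q/k$. Let $Y_i$ consist of $\ell$ consecutive points of $X_i$, leaving at least $q/k^2$ points on each side. Index the points of $Y_i$ by $1,\dots,\ell$ from left to right. We claim that
\begin{equation}\label{eq:window}
\text{if $c\in Y_i$, $c'\in Y_j$, $i\ne j$ and $c\lhd c'$, then }\operatorname{ind}(c')>\operatorname{ind}(c)+\Delta .
\end{equation}
Otherwise, consider the points $p\lhd c$ of $X_i$ and the points $p\rhd c'$ of $X_j$. Each of these two sets has at least $q/(2k^2)$ points, and together they have at least $\ell-\Delta$ points. There is no inversion between them. So $\Omega(k^{-4}P)$ increasing $(k+1)$-sets meet both, a contradiction.

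\smallskip\noindent\emph{Classifying the points.}
Let $p$ be any point of $\sigma$. Let $a_j(p)$ be the largest index of a point $c\lhd p$ of $Y_j$, or $0$ if there is none. Let $b_j(p)$ be the smallest index of a point $c\rhd p$ of $Y_j$, or $\ell+1$ if there is none. Then $p$ is inverted with every other point of $Y_j$ whose index lies strictly between these two numbers. Put $a(p)=\max_ja_j(p)$ and $b(p)=\min_jb_j(p)$. By transitivity and~\eqref{eq:window}, $a(p)<b(p)$.

Call $p$ \emph{costly} if one of the following holds:
\begin{itemize}
\item[(i)] $b(p)-a(p)>\Delta/4$;
\item[(ii)] $b_j(p)\le q/(10k)$ for two values of $j$, or $b_j(p)\le\Delta$ for more than $\sqrt k$ values of $j$;
\item[(iii)] condition (ii) holds with $\ell+1-a_j(p)$ in place of $b_j(p)$.
\end{itemize}
By~\eqref{eq:window} and the bound on inversions in $X_i$, no point of $Y=\bigcup_iY_i$ is costly.

A costly point lies in at least $\frac32q^k/k!$ monotone $(k+1)$-sets whose other points are in $Y$. Indeed, in case (i), choose one point of each $Y_j$ from a common interval of indices of length about $\Delta/4$. By~\eqref{eq:window}, this gives at least $(24q/k)^k$ decreasing sets. In case (ii), each $j$ gives at least $(\ell-b_j(p)-3k\beta q)_+^k/k!$ increasing sets. These add up to at least $(2e^{-0.1}-o(1))q^k/k!$. Case (iii) is symmetric.

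Assign to each other point $p$ a \emph{class} $i$ such that $a_i(p)=a(p)$ and $b_i(p)=b(p)$. This is clearly possible if $a(p)=0$ or $b(p)=\ell+1$. Otherwise, it is possible by~\eqref{eq:window}, since (i) fails. Again by~\eqref{eq:window}, the points of $Y_i$ receive class $i$. In particular, each class has at most $2q$ points.

\smallskip\noindent\emph{Inversions inside a class.}
Let $p$ and $p'$ be inverted points of class $i$. Two points of $Y_i$ whose indices differ by more than $3\beta q$ are related by $\lhd$, because some point between them is inverted with neither. By transitivity, $a(p')\le b(p)+3\beta q$ and $a(p)\le b(p')+3\beta q$. So these four numbers lie in an interval $J\subseteq[0,\ell+1]$ of length $0.6\Delta$.

Let $j\ne i$. If $a(p)\ge1$ and $b(p)\le\ell$, then~\eqref{eq:window} shows that $p$ is inverted with every point of $Y_j$ whose index is in $J$. If $a(p)=0$, then $J$ starts at $0$. Since (ii) fails, the same conclusion then holds for all but $\sqrt k$ values of $j$, and $p$ is inverted with the first $\lfloor q/(10k)\rfloor$ points of $Y_j$ for every $j\ne i$. The case $b(p)=\ell+1$ is symmetric, and the same statements apply to $p'$.

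Choose, for each $j\ne i$, a point of $Y_j$ that has index in $J$ and is inverted with both $p$ and $p'$. By~\eqref{eq:window}, we obtain at least
\[
(50q/k)^{k-1}\,550^{-2\sqrt k}\ge(40q/k)^{k-1}
\]
decreasing $(k+1)$-sets. In each of them, $p$ and $p'$ are the only two points of the same class.

\smallskip\noindent\emph{The final count.}
Suppose that there are $Z$ costly points and $I$ inversions inside classes. By convexity, the classes have at least $M_k(n-Z)\ge M_k(n)-Zq^k/k!$ subsets of size $k+1$. Each inversion lies in at most $(2q)^{k-1}/(k-1)!\le(6q/k)^{k-1}$ of these subsets. The families of monotone sets that we have found are disjoint, so
\[
m_k(\sigma)\ge M_k(n)+\frac{Zq^k}{2\,k!}+I\bigl((40q/k)^{k-1}-(6q/k)^{k-1}\bigr).
\]
Since $m_k(\sigma)\le M_k(n)$, we must have $Z=I=0$. Thus the classes partition $\sigma$ into $k$ increasing sets.\qed

\end{document}
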